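\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\snd}{\mathit{send}}
\newcommand{\rcv}{\mathit{rec}}
\newcommand{\ed}[1]{\xrightarrow{#1}}

\begin{document}
\title{On the synchronizability degree of systems:\\ decidability and complexity
from mailboxes to peer-to-peer networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the synchronizability degree of systems}
\institute{}
\maketitle

\begin{abstract}
The synchronizability degree of a system of communicating automata is the least
$k$ for which the system is $k$-synchronizable. It is known to be computable for
mailbox systems. We consider all networks of FIFO buffers with one reader per
buffer, and show that the degree is computable if and only if the network avoids
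one pattern, a kind of antidirected cycle. In particular, for peer-to-peer
systems the existence of a suitable $k$ is coNP-complete with three processes
and undecidable with four. We also classify the membership problem for a given
$k$, written in binary: on every fixed network it is in NL, coNP-complete or
coNEXP-complete. A matching classification holds for reachability.
\end{abstract}

\section{Introduction}

Finite automata that communicate through unbounded FIFO buffers are a standard
model of message-passing programs, and they can simulate Turing machines. Many
programs, however, are organised in rounds, and this can be exploited for
verification. Bouajjani~\emph{et al.}~\cite{BEJQ} call a system
$k$-synchronizable if each of its executions can be rearranged into rounds, where
a round sends at most $k$ messages and then receives some of them. Di~Giusto,
Laversa and Lozes~\cite{DLL20} proved that, for a given $k$, membership in this
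class is decidable, and so is reachability within it. Their results hold for
mailboxes and for peer-to-peer buffers.

A system does not come with its parameter $k$, so one would like to compute the
least suitable value, called the \emph{synchronizability degree}, or to learn
that there is none. This was achieved for mailboxes in~\cite{DLL21}. Delpy,
Muscholl and Sutre~\cite{DMS} then obtained polynomial space algorithms, again
for mailboxes. Both works encode a round by the sequence of its sends, and both
point out that this encoding fails for peer-to-peer buffers. To our knowledge
the computability of the degree has remained open in that setting.

In this work we settle the question for every network in which each process
distributes its incoming channels among its buffers in an arbitrary way. The
answer depends on \emph{zigzags}. A zigzag is a cyclic arrangement in which
writers and readers alternate, and in which some reader keeps its two channels in
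different buffers. It is \emph{proper} if no process occurs both as a writer and
as a reader. We show that the degree is computable exactly on the networks
without proper zigzags, and that polynomial space is then enough. We also
determine the cost of the two problems of~\cite{DLL20}. For $k$ in binary and a
fixed network, membership is in NL if there is no zigzag, coNEXP-complete if
there is a proper one, and coNP-complete in the remaining case.

The frontier is not where earlier results would place it. Three peer-to-peer
processes can simulate a Turing machine within one round~\cite{DFLN}, and yet we
can compute their degree. The reason is that such a simulation needs a process
that both writes and reads. We prove that the sends of this process can always be
pumped, so that the degree is infinite whatever the machine does.

\smallskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} fixes the model.
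Section~\ref{sec:zigzag} defines zigzags and relates them to conflict graphs.
Section~\ref{sec:bound} contains the central argument, an explicit bound on
finite degrees. Algorithms are derived in Section~\ref{sec:dec}.
Section~\ref{sec:lower} gives the lower bounds and the resulting classification
(Theorem~\ref{thm:main}). Related works are discussed in Section~\ref{sec:conc}.
The Appendix contains the proofs.

\section{Preliminaries}\label{sec:prelim}

We use the many-to-one process networks of~\cite{DMS}, and additionally allow
missing channels and channels from a process to itself.

\begin{definition}[Network]
A network consists of a finite set $\PP$ of processes, a set
$C\subseteq\PP\times\PP$ of channels, and a partition $B$ of $C$ into
\emph{buffers}. All channels of a buffer have the same target, the \emph{reader}
of the buffer. In a \emph{mailbox} network each process reads at most one buffer.
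In a \emph{peer-to-peer} network each buffer has one channel.
\end{definition}

For a channel $(p,q)$ and a payload $v$ from a finite set, the action
$\snd(p,q,v)$ is performed by $p$ and appends $(p,v)$ to the buffer of $(p,q)$.
The action $\rcv(p,q,v)$ is performed by $q$ and removes $(p,v)$ from the head of
that buffer.

\begin{definition}[System]
A system $\Sys$ over a network gives, for each process $p$, a finite automaton
with state set $L_p$ and an initial state, whose transitions are labelled by
actions of $p$. An \emph{execution} is a finite sequence of actions that can be
performed from the initial states with all buffers empty.
\end{definition}

There are no final states. We write $|\Sys|$ for the size of $\Sys$, including
its network, and we set throughout
\[
\nu=|\PP|+|B|,\qquad n=\max_p|L_p|,\qquad G=\prod_p|L_p|.
\]

A \emph{message sequence chart} (MSC) is a finite set of events labelled by
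actions, with a total order on the events of each process, called its
\emph{line}, and an injective map that assigns to each receive a send with the
same arguments. A \emph{message} is a send together with its receive, if it has
one. It is \emph{matched} or \emph{unmatched} accordingly.

\begin{definition}[Causal delivery]
A \emph{schedule} of an MSC is a total order on its events such that:
\begin{description}
\item[(C1)] it extends the lines and puts each send before its receive;
\item[(C2)] the matched messages of each buffer are sent in the order in which
they are received;
\item[(C3)] in each buffer the matched sends precede the unmatched ones.
\end{description}
An MSC satisfies \emph{causal delivery} if it has a schedule. It is an \emph{MSC
of $\Sys$} if, in addition, each line labels a path from the initial state of its
automaton.
\end{definition}

Conditions (C2) and (C3) express the FIFO rule, so the MSCs of $\Sys$ are exactly
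those of its executions. A \emph{prefix} of an MSC is its restriction to a set of
events that is downward closed for the lines and contains the send of each of its
receives.

\begin{definition}[Conflict graph \cite{BEJQ}]
The vertices of the conflict graph of an MSC are its messages. For
$U,V\in\{S,R\}$ there is an edge $m\ed{UV}m'$ if the $U$-event of $m$ precedes the
$V$-event of $m'$ on some line, where $S$ stands for send and $R$ for receive.
The maximal strongly connected sets of messages are called \emph{components}.
\end{definition}

An MSC that satisfies causal delivery is \emph{$k$-synchronous}, for $k\ge1$, if
its messages can be divided into groups $X_1,X_2,\dots$ of size at most $k$ so
that some order satisfying (C1) lists the sends of $X_1$, the receives of $X_1$,
the sends of $X_2$, and so on. As in~\cite{DLL20}, this order need not be a
schedule. A system is \emph{$k$-synchronizable} if all its MSCs are
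$k$-synchronous.

\begin{theorem}[{\cite[Theorem~1]{DLL20}}]\label{thm:scc}
An MSC that satisfies causal delivery is $k$-synchronous iff its components have
at most $k$ messages and no $RS$ edge lies on a cycle.
\end{theorem}

The proof does not involve buffers, so it applies to every network: a cycle must
stay within one group, and conversely the components in topological order can
serve as groups.

\begin{definition}[Degree \cite{DLL21}]
The degree of an MSC is $\infty$ if some $RS$ edge lies on a cycle, and is the
largest size of a component otherwise. The degree $\sd(\Sys)$ is the supremum of
the degrees of the MSCs of $\Sys$.
\end{definition}

We study three problems. \emph{Membership} asks whether $\sd(\Sys)\le k$, that is,
whether $\Sys$ is $k$-synchronizable. \emph{Finiteness} asks whether
$\sd(\Sys)<\infty$. \emph{Reachability} takes $\Sys$ and $k$, with the promise that
$\sd(\Sys)\le k$, and asks whether some execution reaches a given global control
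state. The following facts will be used repeatedly.

\begin{lemma}\label{lem:basic}
Let $M$ be an MSC of $\Sys$ and let $X$ be a component of $M$.
\begin{enumerate}
\item Every prefix of $M$ is an MSC of $\Sys$.
\item The events of $X$ form an interval on each line. If $X$ contains no $RS$
edge, this interval consists of sends followed by receives.
\item The messages from which $X$ is reachable form a prefix $M_X$. In $M_X$ the
set $X$ is a component, and its events are the last ones of each line they meet.
\end{enumerate}
\end{lemma}

\section{Zigzags}\label{sec:zigzag}

This section introduces the pattern on which the classification rests.

\begin{definition}[Zigzag]
A zigzag consists of $h\ge2$ distinct \emph{writers} $p_1,\dots,p_h$ and $h$
distinct \emph{readers} $q_1,\dots,q_h$ such that, with $p_{h+1}=p_1$:
\begin{enumerate}
\item $(p_i,q_i)$ and $(p_{i+1},q_i)$ are channels for every $i$;
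\item for at least one $i$, these two channels belong to different buffers.
\end{enumerate}
The zigzag is \emph{proper} if no writer is also a reader.
\end{definition}

\begin{example}\label{ex:zigzag}
A mailbox network has no zigzag. A peer-to-peer network has a proper zigzag iff
its graph of channels contains an antidirected cycle, that is, a simple cycle
whose arcs alternate in direction. This takes at least four processes. With three
processes $a,b,c$ and all channels between distinct processes, there is a zigzag
with writers $a,c,b$ and readers $b,a,c$, but no proper one.
\end{example}

Call a cycle of the conflict graph \emph{plain} if it uses only $SS$ and $RR$
edges. For a set $E$ of messages, an \emph{$E$-cycle} is a plain cycle in which the
source of every $SS$ edge belongs to $E$.

\begin{lemma}\label{lem:zigzag}
In an MSC that satisfies causal delivery, every shortest $E$-cycle has the form
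\begin{equation}\label{eq:cycle}
x_1\ed{SS}y_1\ed{RR}x_2\ed{SS}\cdots\ed{SS}y_h\ed{RR}x_{h+1}=x_1,
\end{equation}
where the senders $p_i$ of the $x_i$ and the receivers $q_i$ of the $y_i$ form a
zigzag. In particular, there is no plain cycle if the network has no zigzag.
\end{lemma}

\section{Bounding the synchronizability degree}\label{sec:bound}

In this section the network has no proper zigzag. Plain cycles may still occur,
but we show that in a system of finite degree they are confined to the last sends
of each component.

\begin{definition}[Early and late messages]
A message of a component $X$ is \emph{early} if its sender afterwards sends at
least $2n$ further messages of $X$. Otherwise it is \emph{late}.
\end{definition}

A component has at most $2n|\PP|$ late messages. Suppose that the early ones form
a plain cycle. Some process $p$ is both a writer and a reader of the
corresponding zigzag, so an $SR$ edge on the line of $p$ is a shortcut of the cycle.
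Every send that we manage to insert on this shortcut enlarges the component. The
danger is that an inserted message blocks a receive needed by the rest of the
cycle. The proof shows that this would produce a shorter plain cycle.

\begin{lemma}[Pumping]\label{lem:pump}
Assume that the network has no proper zigzag. Let $M$ be an MSC of $\Sys$, let $X$
be a component without $RS$ edge, and let $E$ be the set of early messages of $X$.
If $M$ has an $E$-cycle, then $\Sys$ has MSCs with arbitrarily large components.
They are obtained from a prefix of $M$ by inserting a block of unmatched sends at
one point of one line.
\end{lemma}

When the degree is finite, the early messages of a component can therefore be
listed in an order that agrees with the order of sends and with the order of
receives on every line. A long list contains a segment that is a loop for all
senders and all receivers. If the segment is chosen with care, it can be repeated
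without violating causal delivery. This gives the following bound.

\begin{theorem}\label{thm:bound}
Assume that the network has no proper zigzag. Then either $\sd(\Sys)=\infty$ or
$\sd(\Sys)\le K$, where $K=9n\nu^2G^2$.
\end{theorem}

The number $K$ has polynomially many bits, and it is polynomial in $|\Sys|$ when
the network is fixed.

\paragraph{Comparison with \cite{DLL21}.}
Reading a round with two global control states, one for the sends and one for the
receives, is an idea of~\cite{DLL21}, and it accounts for the factor $G^2$. There
the required order on messages is supplied by the mailbox semantics. Here it need
not exist, and Lemma~\ref{lem:pump} recovers it for all but a few messages.

\section{Decidability and complexity}\label{sec:dec}

To obtain good space bounds we guess an MSC one message at a time, and remember
only the messages that are still waiting for a neighbour.

\begin{definition}[Width]
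Two messages are \emph{neighbours} if they own consecutive events of a line, or
are consecutive matched messages of a buffer. A \emph{layout} of an MSC is an
enumeration of its messages, and a \emph{cut} is a position between two of them or
at either end. The \emph{width} of a cut is the number of messages before it that
have a neighbour after it. The width of a layout is the largest width of its
cuts. A layout is \emph{$k$-thin} if its width is at most $\nu+k+2$ and, among any
$k$ consecutive cuts, one has width at most $\nu+2$.
\end{definition}

\begin{lemma}\label{lem:width}
If $\sd(\Sys)>k$, then some MSC of $\Sys$ of degree greater than $k$ has
\begin{enumerate}
\item a $k$-thin layout;
\item a layout of width at most $4\nu+2$, if the network has no zigzag;
\item a layout of width at most $4\nu+2n|\PP|+4$, if it has no proper zigzag.
\end{enumerate}
The MSC may depend on the item. If $\sd(\Sys)\le k$, then every MSC of $\Sys$ has
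such layouts.
\end{lemma}

\begin{lemma}\label{lem:proc}
There is a nondeterministic procedure that, given $\Sys$ and $k$, guesses an MSC
along a layout, and can accept iff this is an MSC of $\Sys$ of degree greater than
$k$. At a cut of width $w$ it stores
\[
O\big((w+\nu)^2+(w+\nu)\log|\Sys|+\log (k+1)\big)
\]
bits, and these determine $w$. The same holds with ``of degree greater than $k$''
replaced by ``leading to a given global control state''.
\end{lemma}

Combining these lemmata with Theorem~\ref{thm:bound} gives all our upper bounds.

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item On arbitrary networks, membership is in coNEXP for $k$ in binary and in
PSPACE for $k$ in unary. It is in coNP for $k$ in unary and a fixed network.
\item On networks without proper zigzags, the degree is computable in polynomial
space. On a fixed such network, membership with $k$ in binary and finiteness are
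in coNP.
\item On a fixed network without zigzags, these two problems are in NL.
\end{enumerate}
In each case reachability is in the complementary class.
\end{theorem}

\paragraph{Comparison with \cite{DLL20,DMS}.}
The procedure of~\cite{DLL20} reads a whole round at each step, and its state
summarises the causal dependencies of the past rounds. Ours keeps a similar
summary, but reads single messages, which is what allows $k$ to be exponential.
For mailboxes, polynomial space algorithms were given in~\cite{DMS}, mainly for a
variant in which the rearranged sequence must itself be an execution. We claim no
novelty for the PSPACE bound in the mailbox case.

\section{Undecidability and lower bounds}\label{sec:lower}

A \emph{queue machine} $Q$ has a finite control, a nonempty initial queue content
$u_0$, and transitions that dequeue one letter and enqueue a nonempty word. The
\emph{output} of a finite run is $u_0$ followed by the enqueued words. Such a
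machine simulates a Turing machine with polynomial overhead in the usual way: it
keeps the configuration in the queue, and rotates it once per step, adding one
blank cell each time. This has two standard consequences.
\begin{description}
\item[(Q1)] From a deterministic Turing machine one can compute a queue machine
whose outputs have bounded length if the Turing machine halts, and whose queue
grows without bound otherwise.
\item[(Q2)] Given $Q$ and $J$ such that all outputs of $Q$ have length at most $J$,
deciding whether $Q$ can reach its accepting state is NP-hard for $J$ in unary and
NEXP-hard for $J$ in binary.
\end{description}

Fix a zigzag, numbered so that $(p_h,q_h)$ and $(p_1,q_h)$ lie in different
buffers, and put $q_0=q_h$. We assign the following roles.
\begin{itemize}
\item The writer $p_i$ repeatedly chooses a letter and sends it first to $q_{i-1}$,
then to $q_i$.
\item For $i<h$, the reader $q_i$ repeatedly receives a letter from $p_i$ and then
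the same letter from $p_{i+1}$.
\item The reader $q_h$ receives $u_0$ from $p_h$ and then simulates $Q$. For a
transition that dequeues $a$ and enqueues $u$, it receives $a$ from $p_1$ and then
$u$ from $p_h$.
\end{itemize}
If the zigzag is proper, each process has at most one role. This defines a system
$\Sys_Q$, in which the other processes are idle. Nothing forces the readers to
carry out their comparisons, so $q_h$ may perform a long and faulty simulation.
The point of the next lemma is that faulty steps never enter a cycle.

\begin{lemma}\label{lem:queue}
Assume that the zigzag is proper. If the queue of $Q$ is unbounded, then
$\sd(\Sys_Q)=\infty$. If all outputs of $Q$ have length at most $J$, then
$\sd(\Sys_Q)\le2hJ$.
\end{lemma}

On an improper zigzag the same roles can still be used, provided that each writer
sends a number of letters fixed in advance. This limits the simulation to
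polynomial length.

\begin{lemma}\label{lem:np}
On every network with a zigzag, membership is coNP-hard and reachability is
NP-hard, for $k$ in unary. On the three-process network of
Example~\ref{ex:zigzag}, finiteness is coNP-hard.
\end{lemma}

We arrive at the main result.

\begin{theorem}\label{thm:main}
On a fixed network the three problems have the following complexity, where
``-c'' stands for complete.
\begin{center}\upshape
\begin{tabular}{l|c|c|c}
 & \ no zigzag\ \ & \ only improper zigzags\ \ & \ a proper zigzag\\\hline
finiteness & in NL & in coNP & undecidable\\
membership, $k$ unary & in NL & coNP-c & coNP-c\\
membership, $k$ binary & in NL & coNP-c & coNEXP-c\\
reachability, $k$ binary\ \ & in NL & NP-c & NEXP-c
\end{tabular}
\end{center}
In the last column finiteness is $\Sigma^0_1$-complete, and finite degrees admit no
computable bound in terms of $|\Sys|$. If the network is part of the input and has
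no proper zigzag, all four problems are PSPACE-complete.
\end{theorem}

\begin{corollary}
For peer-to-peer systems, the existence of a $k$ such that the system is
$k$-synchronizable is coNP-complete with three processes, and undecidable with
four or more.
\end{corollary}

\paragraph{Comparison with \cite{BDFLLS,DFLN}.}
Letting receivers compare the words guessed by senders is the method
of~\cite{BDFLLS}, which encodes Post's correspondence problem, and of~\cite{DFLN},
which encodes queue machines. Those reductions concern rounds of unrestricted
size. For finiteness one must also bound the components of \emph{all} executions,
including the faulty ones. Lemma~\ref{lem:queue} does this on proper zigzags, and
Theorem~\ref{thm:bound} shows that no such reduction exists on other networks.

\section{Concluding remarks and related works}\label{sec:conc}

We have characterised the networks on which the synchronizability degree is
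computable, and we have refined the decidability theorems of~\cite{DLL20} into a
complexity classification.

As reported in~\cite{DLL21}, the authors of~\cite{BEJQ} expected finiteness to be
undecidable, and they proved it decidable for flow-bounded systems. The
expectation was refuted for mailboxes in~\cite{DLL21}. Theorem~\ref{thm:main} shows
that it becomes true as soon as two writers send to two other processes, one of
which uses separate buffers for them. For the related notion of existential
boundedness, the existence of a bound is undecidable for peer-to-peer
systems~\cite{GKM}.

Bollig~\emph{et al.}~\cite{BDFLLS} treat several notions of synchronizability by
bounding the special tree-width of MSCs, an approach that goes back to Madhusudan
and Parlato~\cite{MP}. Our layouts are path decompositions in the same spirit, and
the use of a shortest violating execution in Lemma~\ref{lem:width} is the
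borderline violation argument of~\cite{BEJQ}. Classifications by topology are
known for other restrictions, for instance bounded context switching~\cite{LMP}.

Some questions remain. We do not know on which networks of the middle column
finiteness is coNP-hard, beyond those containing the three-process example, and we
do not claim that the bound $K$ is optimal. Buffers with several readers are not
covered, since our proofs rely on all receives from a buffer lying on one line.

\appendix
\section{Proofs of Lemmata and Theorems}

\subsection*{Proof of Lemma~\ref{lem:basic}}

(1) Restrict a schedule to the prefix. Conditions (C1) and (C2) are inherited. A
buffer has a single reader, so the receives that it loses are its last ones.
Hence (C3) follows from (C2) and (C3) in $M$.

(2) If an event lies between two events of $X$ on a line, then its message has an
edge from $X$ and an edge to $X$, so it belongs to $X$. A receive of $X$ followed on
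its line by a send of $X$ gives an $RS$ edge in $X$.

(3) If a message reaches $X$, so does the owner of any earlier event on the same
line. Thus $M_X$ is a prefix, and it contains all events of $X$. A message of $M_X$
with an event after an event of $X$ on a line both reaches $X$ and is reached from
$X$, so it belongs to $X$. \qed

\subsection*{Proof of Lemma~\ref{lem:zigzag}}

A shortest $E$-cycle is simple. Suppose that it has two $SS$ edges $u\to u'$ and
$v\to v'$ on the same line, with $u$ sent before $v$. Then $u\ed{SS}v'$, and this
edge can replace the part of the cycle from $u$ to $v'$. The result is a shorter
$E$-cycle, since $u\in E$. The same shortcut applies to two $RR$ edges on one line.

Two consecutive edges of the same type lie on the same line, so the types
alternate. The cycle therefore has the form~\eqref{eq:cycle}, with distinct $p_i$
and distinct $q_i$. The message $y_i$ uses the channel $(p_i,q_i)$, and $x_{i+1}$
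uses $(p_{i+1},q_i)$. If these two channels shared a buffer for every $i$, then by
(C1) and (C2) every edge of the cycle would go forward in the order in which a
schedule lists the sends. This is impossible. So the buffers differ for some $i$,
which also forces $h\ge2$. For the last claim take for $E$ the set of all
messages. \qed

\subsection*{Proof of Lemma~\ref{lem:pump}}

Take a shortest $E$-cycle, written as in~\eqref{eq:cycle}. It lies in $X$. Its
zigzag is not proper, so after a rotation we have $p_1=q_s$ for some
$1\le s\le h$. Call this process $p$. By Lemma~\ref{lem:basic}, deleting from $M_X$
a final segment of the receives of $X$ on each line gives an MSC of $\Sys$. We
first find such a prefix $M'$ and messages $x,x'\in X$ with three properties.
\begin{itemize}
\item[(a)] The process $p$ sends $x$, and receives $x'$ in $M'$.
\item[(b)] The conflict graph of $M'$ has a path, possibly empty, from $x'$ to $x$.
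\item[(c)] The $n$ events after the send of $x$ on the line of $p$ are sends of $X$
that are unmatched in $M'$.
\end{itemize}
Let $W$ be the set of the $n$ messages that $p$ sends immediately after $x_1$. Since
$x_1$ is early, they belong to $X$, and each of them is followed by at least $n$
further sends of $p$ in $X$.

\emph{Case 1: some $z\in W$ is received by $p$ itself in $M$.} Of the receives of
$X$, keep only those of $p$ up to and including that of $z$. A message that $p$ sends
to itself after $z$ is not received before $z$, by (C2). A message of $X$ sent to
another process is unmatched in $M'$. So $x=x'=z$ satisfies (a)--(c).

\emph{Case 2: no message of $W$ is received by $p$ in $M$.} Of the receives of $X$,
keep for each $i$ with $s\le i\le h$ those of $q_i$ up to and including that of
$x_{i+1}$, and no others. Put $x=x_1$ and $x'=x_{s+1}$. Then (a) holds because
$q_s=p$, and the part of~\eqref{eq:cycle} from $x_{s+1}$ to $x_1$ survives and
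gives~(b).

Suppose that (c) fails, so that some $z\in W$ is matched in $M'$. Then $z$ is
received by some $q_i$ with $s\le i\le h$, no later than $x_{i+1}$. We have
$q_i\ne p$, and hence $i>s\ge1$. Moreover $z\ne x_{i+1}$, because $x_{i+1}$ either
equals $x_1$ or has a sender other than $p$. Therefore
\[
x_1\ed{SS}z\ed{RR}x_{i+1}\ed{SS}y_{i+1}\ed{RR}\cdots\ed{RR}x_{h+1}=x_1
\]
is a plain cycle of $M$. It has $h-i+1<h$ edges of type $SS$, and their sources are
among $x_1,\dots,x_h$. So it is a shorter $E$-cycle, a contradiction.

\emph{Pumping.} Fix a run of $p$ along its line in $M'$. Two of the $n+1$ states
around the sends in (c) coincide, so a nonempty block of these sends labels a
loop. Insert $t$ copies of this block right after it, all unmatched. In a schedule
of $M'$, place the copies right after the last send of the block. Each copy comes
after its original, which is an unmatched send to the same buffer, so (C3) still
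holds. Conditions (C1) and (C2) are unaffected, and we obtain an MSC of $\Sys$.
Every new message $u$ satisfies $x\ed{SS}u\ed{SR}x'$. By (b), the component of $x$
has more than $t$ messages. \qed

\subsection*{Proof of Theorem~\ref{thm:bound}}

Assume that $\sd(\Sys)$ is finite, and let $X$ be a component of an MSC $M$ of
$\Sys$. Then $X$ has no $RS$ edge, and we may assume $M=M_X$. Let $Z$ consist of the
late messages of $X$, together with the last matched message of each buffer
whenever that message is in $X$. Then $|Z|\le2n|\PP|+|B|\le2n\nu$. Put
$Y=X\setminus Z$. The receives of $X$ end their lines, so a buffer with a matched
message in $X$ has its last matched message in $Z$. Consequently:
\begin{itemize}
\item[($*$)] in every schedule, a send of $Z$ lies between any matched send of $Y$
and any unmatched send to the same buffer.
\end{itemize}
By Lemma~\ref{lem:pump}, $Y$ contains no plain cycle. Enumerate it as
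$m_1,\dots,m_N$ so that all $SS$ and $RR$ edges within $Y$ go forward.

\emph{Step 1: a convenient schedule.} Take a schedule of $M$ and move the receives
of $X$ to its end, in the same order. It remains a schedule. The \emph{phase} of an
event that does not belong to a message of $Z$ is the number of events of $Z$ before
it. Every send of $Y$ is followed on its line by a send of $Z$, so no phase contains
both a send of $Y$ and a receive of $X$. Reorder each phase that contains sends of
$Y$: put first the events outside $X$, in their old order, and then the sends of
$Y$, in the order of the enumeration.

We check that the result is a schedule. Only pairs within a phase can change
order. By ($*$), condition (C3) never requires a send of $Y$ to precede an event of
its own phase. Conditions (C1) and (C2) never require a send of $Y$ to precede an
event outside $X$, because the events of $X$ end their lines. If they require one
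send of $Y$ to precede another, the two messages are joined by an $SS$ or $RR$ edge,
which the enumeration respects.

\emph{Step 2: finding a loop.} We consider at most $2\nu$ \emph{tracks}: for each
process its sends in $Y$, for each process its receives in $Y$, and for each buffer
its matched sends in $Y$. On each track the order of the schedule agrees with the
enumeration, and at most $|Z|+1$ phases occur. Call an index $j$ a \emph{break} if
an event of $m_j$ is the first one of its phase on some track. The number $\beta$ of
breaks is at most $2\nu(|Z|+1)\le6n\nu^2$.

Fix a run of each automaton along its line. For $0\le j\le N$, let $\sigma(j)$
record, for each of the $2|\PP|$ process tracks, the state reached after the last
event of $m_1,\dots,m_j$ on that track, or the initial state if there is none. It
takes at most $G^2$ values. Suppose that $G^2$ consecutive indices contain no
break. Then there are $a<b$ with $\sigma(a)=\sigma(b)$ and no break among
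$a+1,\dots,b$. Call $m_{a+1},\dots,m_b$ the \emph{segment}.

On each track that it meets, the events of the segment all have the same phase as
the event of the track just before them. On a process track, no event of $Z$ can
therefore separate these events, and by Lemma~\ref{lem:basic}(2) they are
consecutive on the line. Since $\sigma(a)=\sigma(b)$, the events of the segment on a
process track form a block that labels a loop.

\emph{Step 3: repeating the loop.} Insert $t$ copies of each such block right after
it, and match the $i$th copy of a send with the $i$th copy of its receive. Each
line still labels a path of its automaton. We schedule the new MSC as follows. In
each phase the sends of the segment are consecutive, by Step~1, and we insert $t$
copies of this sequence right after it. All receives of $X$ and their copies come
at the end, in an order that extends the lines.

Condition (C1) holds, because the sends of the segment on one line lie in one
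phase. The matched sends of the segment to one buffer also lie in one phase. They
are thus repeated as a block, exactly as their receives are, which gives (C2). A
copy of a send comes after its original and before the next send of $Z$. With
($*$), this gives (C3).

We have obtained an MSC of $\Sys$ in which all old conflict edges persist. Each copy
is sent after its original and before the last send of the same process in $X$, so
it belongs to the component containing $X$. As $t$ is arbitrary, this contradicts
$\sd(\Sys)<\infty$.

Hence any $G^2$ consecutive indices contain a break, and $N\le(\beta+1)G^2$. We
conclude that $|X|\le2n\nu+(6n\nu^2+1)G^2\le9n\nu^2G^2$. \qed

\subsection*{Proof of Lemma~\ref{lem:width}}

\emph{MSCs of finite degree.} List the components in topological order. Each line,
and the sequence of matched messages of each buffer, crosses a cut between two
components at most once. Such a cut has width at most $\nu$, and a cut inside a
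component $X$ has width at most $\nu+|X|$.

Suppose that $T\subseteq X$ and that $X\setminus T$ has no plain cycle. List $T$
first, and then $X\setminus T$ so that its $SS$ and $RR$ edges go forward. Consider a
cut inside $X$, and a message of $X\setminus T$ before the cut with a neighbour after
it. Either this message owns the first receive of $X$ on a line, or, among the
messages of $X\setminus T$ before the cut, it is the last one sent by some process,
the last one received by some process, or the last matched one of some buffer.
There are at most $3\nu$ such messages, so the cut has width at most $4\nu+|T|$.

Without zigzags we can take $T=\emptyset$, by Lemma~\ref{lem:zigzag}. Call an MSC
\emph{tame} if it has finite degree and no component has an $E$-cycle, where $E$ is
its set of early messages. In a tame MSC we can take for $T$ the late messages,
which gives width at most $4\nu+2n|\PP|$. If $\sd(\Sys)\le k$ and there is no proper
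zigzag, all MSCs of $\Sys$ are tame by Lemma~\ref{lem:pump}. This proves the last
sentence of the statement.

\emph{Small changes.} Appending an event to an execution creates at most two pairs
of neighbours. If it creates a message, we list that message last. Widths increase
by at most $2$. Passing to a prefix creates no new neighbours. A block of unmatched
sends inserted at one point of a line can be listed last, in the order of the line,
and the width again increases by at most $2$.

\emph{Violations.} Let $\sd(\Sys)>k$, and take a shortest execution whose MSC has
degree greater than $k$. Its last event is a receive, because a final send is a
vertex without outgoing edges. Without this event the degree is at most $k$. Items
1 and 2 follow.

For item 3 we are done if all MSCs of $\Sys$ are tame. Otherwise take a shortest
execution whose MSC $M$ is not tame. Then $M$ has a layout of width at most
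$4\nu+2n|\PP|+2$. If $M$ has infinite degree, it is the required MSC. If not,
Lemma~\ref{lem:pump} turns it into an MSC of degree greater than $k$, at an
additional cost of $2$ in width. \qed

\subsection*{Proof of Lemma~\ref{lem:proc}}

At each step the procedure guesses a message, with a transition for each of its
events. It declares whether each event is first or last on its line, and whether
the message, if matched, is the first or last matched one of its buffer. It then
guesses \emph{links} among the new message and the stored ones. A line link joins
an event to its successor on the line. A buffer link joins a matched message to the
next one of its buffer. Each event, and each matched message, must eventually get
exactly one incoming link unless declared first, and exactly one outgoing link
unless declared last. A message is stored as long as one of its links is missing,
so $w$ messages are stored at a cut of width $w$.

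The procedure checks that each process has at most one first event, that each
buffer has at most one first message, that first events start in initial states,
and that linked events carry consecutive transitions.

\emph{Causal delivery.} Let $D$ be the graph whose vertices are the events and one
extra vertex $t_b$ for each buffer $b$, with the following edges:
\begin{itemize}
\item the line links, and an edge from each send to its receive;
\item for each buffer link from $m$ to $m'$, an edge from the send of $m$ to that of
$m'$, and one from the receive of $m$ to that of $m'$;
\item edges from the matched sends of $b$ to $t_b$, and from $t_b$ to the unmatched
sends of $b$.
\end{itemize}
If $D$ is acyclic, the links form at most one path per process and per buffer, and
any topological order of $D$ yields a schedule. Conversely, for an MSC of $\Sys$
with its true links, a schedule shows that $D$ is acyclic.

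\emph{The degree.} Let $D'$ consist of the line links and of edges in both
directions between each send and its receive. Two events are mutually reachable in
$D'$ iff their messages lie in the same component. The procedure \emph{marks} an
interval, possibly empty, on each line. To do so it labels events ``before'',
``marked'' or ``after'', monotonically along line links. It retains the endpoints
of these intervals, at most two per process, and counts the marked sends up to
$k+1$.

At the end it requires that no link is missing, that all endpoints are mutually
reachable in $D'$, and that either more than $k$ sends are marked or some line link
joins a marked receive to a marked send. The marked events then belong to one
component, so the degree exceeds $k$. Conversely, if the degree exceeds $k$, then by
Lemma~\ref{lem:basic}(2) we can mark the events of an offending component. For the
variant, we instead check the target states of the last events, using the initial
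state for an empty line.

\emph{Memory.} Call a vertex \emph{live} if it is an event of a stored or new
message, a retained endpoint, or some $t_b$. New edges join live vertices only. It
therefore suffices to maintain the reachability relations of $D$ and $D'$ among the
live vertices, and to reject when an edge closes a cycle of $D$. There are
$O(w+\nu)$ live vertices, each described by $O(\log|\Sys|)$ bits. \qed

\subsection*{Proof of Theorem~\ref{thm:upper}}

(1) By Lemmata~\ref{lem:width} and~\ref{lem:proc}, $\sd(\Sys)>k$ iff the procedure
accepts along some $k$-thin layout. For $k$ in unary this can be tested in
polynomial space.

Take a shortest such accepting run. Its memory contents at the cuts of width at
most $\nu+2$ are pairwise distinct, since otherwise we could remove the part between
two of them and keep a $k$-thin accepting run. There are at most
\[
R=(k+2)\,2^{O(\nu^2)}\,|\Sys|^{O(\nu)}
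\]
such contents, so the MSC has at most $k(R+1)$ messages. We can guess an execution
with that many messages and inspect its conflict graph. This takes exponential
time for $k$ in binary, and polynomial time for $k$ in unary and a fixed network.

(2) By Theorem~\ref{thm:bound}, finiteness is membership for $k=K$, and in a
membership question we may replace $k$ by $\min(k,K)$. With the width given by
Lemma~\ref{lem:width}(3), the procedure runs in polynomial space. Trying the values
$k\le K$ in turn gives the degree. On a fixed network $K$ is polynomial, so (1) gives
the coNP bound.

(3) Again we may assume $k\le K$, with $K$ polynomial. The width in
Lemma~\ref{lem:width}(2) is constant, so the procedure uses logarithmic space.
Finally, NL is closed under complement.

For reachability, use the last sentence of Lemma~\ref{lem:width} and the variant of
Lemma~\ref{lem:proc} in the same arguments. \qed

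\subsection*{Proof of Lemma~\ref{lem:queue}}

Let $x_i^j$ and $y_i^j$ be the $j$th messages that $p_i$ sends to $q_{i-1}$ and to
$q_i$, respectively. They carry the same letter. We call $j$ their \emph{index}, and
we \emph{rank} the messages in the order
\[
x_1^1,\ y_1^1,\ x_2^1,\ \dots,\ y_h^1,\ x_1^2,\ y_1^2,\ \dots
\]

\emph{Unbounded queue.} Given a run of $Q$, let all writers send its output, in the
order of ranks. For $i<h$ the messages to $q_i$ are sent in the order in which $q_i$
expects them, so it can receive them all, whether it uses one buffer or two. The
two channels to $q_h$ use different buffers, so $q_h$ can follow the run.

For every $d$ there is a run in which some transition, say the $j$th, is fired with
at least $d$ letters in the queue. Then $q_h$ receives $y_h^{j+d-1}$ before $x_1^j$,
and the conflict graph has the cycle
\[
x_1^j\to y_1^j\to x_2^j\to\dots\to y_h^j\to y_h^{j+1}\to\dots\to y_h^{j+d-1}\to x_1^j.
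\]
Hence $\sd(\Sys_Q)\ge d$ for all $d$.

\emph{Bounded outputs.} Consider any MSC of $\Sys_Q$. No process both sends and
receives, so all edges have type $SS$ or $RR$. Since $u_0$ and the enqueued words are
nonempty, $q_h$ receives $y_h^j$ before $x_1^j$. It follows that every edge increases
the rank, except possibly the edges of the form $y_h^{l}\ed{RR}x_1^j$.

Take a cycle. Its message of highest rank must be some $y_h^l$, followed on the
cycle by some $x_1^j$. Follow the cycle from $x_1^j$ until it first meets a message
of the channel $(p_h,q_h)$. Ranks increase along this path, so all its indices are
at least $j$. Its last edge is not an $RR$ edge from the channel $(p_1,q_h)$.
Otherwise its target would be received after $x_1^j$, hence after $y_h^l$, and would
outrank $y_h^l$.

Every edge stays within a channel or joins two channels that are adjacent in the
zigzag. The path must therefore go the other way round the zigzag, and for every
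$i<h$ it contains an $RR$ edge that ends in a message $x_{i+1}^{j'}$ with $j'\ge j$.
So $q_i$ has compared the first $j$ letters of $p_i$ and $p_{i+1}$. Consequently $p_1$
and $p_h$ send the same first $j$ letters.

It follows that the first $j-1$ transitions simulated by $q_h$ form a true run of
$Q$. The output of this run consists of the letters received from $p_h$ before
$x_1^j$, and these include $y_h^l$. Thus $l\le J$. All messages on cycles therefore
have index at most $J$, and there are at most $2hJ$ such messages. \qed

\subsection*{Proof of Lemma~\ref{lem:np}}

Take $Q$ and $J$ as in (Q2), with $J$ in unary, and put $F=2hJ$. Each process goes
through those of the following stages that apply to it, in this order.
\begin{enumerate}
\item As a writer, it plays its role for exactly $J$ letters.
\item As a reader $q_i$ with $i<h$, it compares exactly $J$ pairs. As $q_h$, it
simulates $Q$ up to the accepting state, and then receives arbitrary letters until
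it has received $J$ letters from each of $p_1$ and $p_h$.
\item As the writer $p_i$, it sends a message $x_i$ to $q_{i-1}$ and then a message
$y_i$ to $q_i$. Between the two, $p_1$ sends $F$ further messages to $q_h$.
\item As the reader $q_i$, it receives $y_i$ and then $x_{i+1}$, where $x_{h+1}=x_1$.
\end{enumerate}
The payloads of stages 3 and 4 are fresh, and the automata have polynomial size.

If all readers complete stage 2, then all writers have sent the same word, and $Q$
accepts. Conversely, if $Q$ accepts, pad the output of an accepting run to length
$J$. As in the proof of Lemma~\ref{lem:queue}, some execution completes stages 1 and
2 on all processes and leaves the buffers empty.

Call a message \emph{old} if it is sent in stage 1, and \emph{new} otherwise. On each
line the old events precede the new ones, and every $RS$ edge goes from an old
message to a new one. So no $RS$ edge lies on a cycle, and each component is entirely
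old or entirely new. There are at most $F$ old messages and at most $F+2h$ new ones.
Put $k=F+2h-1$. The degree exceeds $k$ iff, in some execution, all $F+2h$ new
messages are sent and form one component.

Suppose that they do. The send of $x_{i+1}$ is the first new event of its line, so
$x_{i+1}$ can have an incoming edge from a new message only if it is matched. Hence
every reader has reached stage 4, and $Q$ accepts. Conversely, if $Q$ accepts,
complete stages 1 and 2, run stage 3 in the order $p_1,\dots,p_h$, and then run
stage~4. The cycle $x_1\to\dots\to y_1\to x_2\to\dots\to y_h\to x_1$, which passes
through the $F$ further messages, contains all new messages. This proves the claim on
membership.

For reachability, keep stages 1 and 2 only, with a single terminal state for each
process. The degree is at most $F$, and the terminal global state is reachable iff
$Q$ accepts.

For finiteness we use the following \emph{gadget} on two processes $a$ and $b$:
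\begin{align*}
a:&\quad\snd(a,b,v_1)\cdot\rcv(b,a,v_2)\cdot\snd(a,b,v_3)\cdot\rcv(b,a,v_4),\\
b:&\quad\snd(b,a,v_2)\cdot\snd(b,a,v_4)\cdot\rcv(a,b,v_1).
\end{align*}
Its complete execution has the cycle
$v_1\ed{SR}v_2\ed{RS}v_3\ed{SR}v_4\ed{SR}v_1$, and so has infinite degree.

On the zigzag of Example~\ref{ex:zigzag}, replace stages 3 and 4 as follows. Process
$c$ sends a token to $b$. Process $b$ receives it, sends a token to $a$, and runs its
part of the gadget. Process $a$ receives that token and runs its part of the gadget.
If $Q$ accepts, the degree is infinite. Otherwise $a$ never receives a token, the new
messages lie on no cycle, and the degree is at most $F$. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

The upper bounds are given by Theorem~\ref{thm:upper}, and the coNP and NP lower
bounds by Lemma~\ref{lem:np}. For the next three paragraphs, fix a proper zigzag.

\emph{Finiteness.} By (Q1) and Lemma~\ref{lem:queue}, the halting problem reduces to
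finiteness. Finiteness is in $\Sigma^0_1$ because membership is decidable. For the
same reason, a computable bound on finite degrees would make it decidable.

\emph{Membership with $k$ in binary.} Take $Q$ and $J$ as in (Q2), with $J$ in binary.
Add to the accepting state, for each letter $a$, a loop that dequeues $a$ and enqueues
$aa$. If $Q$ accepts, its queue is now unbounded. Otherwise its outputs still have
length at most $J$. By Lemma~\ref{lem:queue}, $\sd(\Sys_Q)\le2hJ$ iff $Q$ does not
accept.

\emph{Reachability with $k$ in binary.} Instead, let $Q$ move from its accepting state
to a new terminal state $f$, dequeuing any letter and enqueuing a fresh letter $\#$.
Let each $q_i$ with $i<h$ stop in a terminal state once it has compared a pair of
letters $\#$. This only removes executions of $\Sys_Q$, so the degree is at most
$2h(J+1)$. Consider the global state in which these readers have stopped, $q_h$ is in
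$f$, and all other processes are in their initial states. It is reachable if $Q$
accepts. Conversely, if it is reached, the words of all writers agree up to their
first $\#$. Since $q_h$ reads no further than that, it has followed a true accepting
run.

\emph{PSPACE-hardness.} We use the standard reduction from the intersection problem
for finite automata $A_1,\dots,A_m$~\cite{Kozen}. A process $r_0$ sends a word and an
end marker to $r_1$. For $1\le i\le m$, process $r_i$ runs $A_i$ on the letters it
receives, and takes the marker only in an accepting state. If $i<m$, it forwards each
symbol to $r_{i+1}$ right after receiving it. All conflict edges increase the pair
(position in the word, index of the sender) in lexicographic order, so the degree is
at most $1$. All processes can get past the marker iff the intersection is nonempty,
which gives hardness of reachability.

Now let $r_m$, after the marker, play the part of $a$ in the gadget of the previous
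proof, with a fresh process as $b$. The degree becomes infinite if the intersection is
nonempty, and stays at most $1$ otherwise. This gives hardness of finiteness, and of
membership for $k=1$. Each process writes to one channel only, so the network has no
zigzag, and the argument works for any choice of buffers. \qed

\end{document}
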